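\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Parametric Statistics of Individual Energy Levels in the
Orthogonal--Unitary Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how an individual level of a random Hamiltonian moves
between two arbitrary values of a magnetic field which only partly breaks
time-reversal symmetry. Throughout the crossover from the orthogonal to
the unitary ensemble, the distribution of level shifts and the
{\em intra-level} velocity correlation function are expressed through one
Fredholm Pfaffian with an explicit kernel.
\end{abstract}

\maketitle

On the scale of the mean level spacing, the spectra of disordered and
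chaotic quantum systems are described by the Gaussian ensembles of random
matrix theory~\cite{mehta}. Which ensemble applies is decided by the
symmetry under time reversal. A weak magnetic field takes a spinless
system continuously from the orthogonal ensemble (GOE) to the unitary one
(GUE). It is also the parameter most often used to move the levels of a
quantum dot or a mesoscopic ring~\cite{alhassid}.

Both roles of the field are captured by the Pandey--Mehta
Hamiltonian~\cite{PM}
\begin{equation}\label{H}
H(X)=S+iXA/\sqrt N .
\end{equation}
Here $S$ is a real symmetric $N\times N$ matrix with density
$\propto e^{-\Tr S^2/4}$, and $A$ is real antisymmetric, with independent
standard normal entries above the diagonal. At a bulk energy
$E=-2\sqrt N\cos\theta_0$ the density of states is
$\rho=\sqrt N\sin\theta_0/\pi$. The ordered eigenvalues $E_i(X)$ are
unfolded according to
\begin{equation}\label{unfold}
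x=X\sin\theta_0/\pi,\qquad
\epsilon_i(x)=\rho\,[E_i(X)-E]+\pi x^2\cot\theta_0 .
\end{equation}
The last term removes the drift due to the widening of the band. At large
fields $x$ is the usual variable of Simons and Altshuler~\cite{SA}.

At a single value of $x$, all correlation functions have long been
known~\cite{PM} (for recent work on level counting, see
Ref.~\cite{campbell}). They are also known for a Brownian evolution
started from the GOE~\cite{FNH}, whose successive increments, unlike those
of Eq.~(\ref{H}), are independent. For two different non-zero fields,
Taniguchi {\em et al.}~\cite{THSA} obtained the two-point correlator of
the density of states by supersymmetry, and from it the distribution of
level velocities. Semiclassical expansions are given in Ref.~\cite{nagao}.

These correlators do not distinguish one level from another. When the
number of electrons is fixed, as for a Coulomb blockade peak or a
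single-level persistent current, one needs instead
\begin{equation}
p_q(\omega;x_1,x_2)=\langle\delta(\epsilon_{i+q}(x_2)-\epsilon_i(x_1)-\omega)\rangle,
\qquad
c(x_1,x_2)=\langle\partial_x\epsilon_i(x_1)\,\partial_x\epsilon_i(x_2)\rangle .
\end{equation}
Smolyarenko and Simons~\cite{SS} expressed both functions through a
Fredholm determinant when time-reversal symmetry is already fully broken.
Their method requires the two-parameter density correlations of all
orders, and these are not available in the crossover. There, to our
knowledge, $c$ has been studied only numerically, perturbatively, or in a
$2\times2$ model~\cite{KB}.

In this letter we solve the problem for all fields. Since the levels are
even in $x$, we take $0\le x_1<x_2$. We will show that, as $N\to\infty$,
the labelled levels (\ref{unfold}) converge in law to a process which is
stationary in energy and independent of $\theta_0$. With
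$\langle\cdots\rangle$ the average per level of this process,
\begin{align}
\Omega_q(\omega)&\equiv\langle|\epsilon_{i+q}(x_2)-\epsilon_i(x_1)-\omega|\rangle
=\int_0^{2\pi}\frac{d\phi}{2\pi}\,
\frac{1-\mathrm{Re}\,[e^{-iq\phi}Z(\phi)]}{2\sin^2(\phi/2)},\label{Om}\\
p_q&=\tfrac12\,\partial_\omega^2\,\Omega_q,\qquad
c=-\tfrac12\,\partial_{x_1}\partial_{x_2}
\int_{-\infty}^{\infty}d\omega\,[\Omega_0(\omega)-|\omega|].\label{pc}
\end{align}
The derivatives may be read in the sense of distributions. To specify
$Z$, define $\theta\in(0,\pi)$ and $X_{1,2}$ by
\begin{equation}\label{theta}
\cot\theta=\frac{\omega}{\pi(x_2^2-x_1^2)},\qquad
X_a=\frac{\pi x_a}{\sin\theta},
\end{equation}
and let $u(\nu)=e^{i\phi\sgn\nu}-1$ for $X_1<|\nu|<X_2$, with $u=0$
elsewhere. Then $Z$ is the Fredholm Pfaffian
\begin{equation}\label{Z}
Z=1+\sum_{k=1}^\infty\frac1{k!}\int\prod_{j=1}^k u(\nu_j)\,d\nu_j\;
\Pf\big[K(\nu_j,\nu_l)\big]_{j,l=1}^k
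\end{equation}
with the $2\times2$ kernel
\begin{equation}\label{K}
K(\nu,\nu')=\frac2\pi\int_0^\theta d\vartheta\;\mathrm{Re}
\begin{pmatrix}
i\sin\vartheta\,U_\nu U_{\nu'}^*& U_\nu W_{\nu'}^*\\
-W_\nu U_{\nu'}^*& i\,W_\nu W_{\nu'}^*/\sin\vartheta
\end{pmatrix}
-\begin{pmatrix}0&0\\0&a_\infty(\nu,\nu')\end{pmatrix},
\end{equation}
where
\begin{subequations}\label{UW}
\begin{align}
U_\nu(\vartheta)&=\nu\,e^{\nu^2(1-e^{-2i\vartheta})/2},\\
W_\nu(\vartheta)&=e^{i\vartheta}[\Theta(\nu)-\Phi(2\nu)]\,
e^{\nu^2(1-e^{-2i\vartheta})/2}
+e^{2i\vartheta}\,\Phi(2\nu\cos\vartheta)\,e^{-\nu^2(1-e^{2i\vartheta})/2},\\
a_\infty(\nu,\nu')&=\Theta(\nu+\nu')
\big[\erf\big((\nu'-\nu)/\sqrt2\big)+\Theta(\nu)-\Theta(\nu')\big].
\end{align}
\end{subequations}
Here $\Theta$ is the step function, and $\Phi$ is the standard normal
distribution function, with density $\gamma$.

We make five remarks before turning to the derivation.

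(i) The Pfaffians in Eq.~(\ref{Z}) are the correlation functions of the
points at which levels cross the parabola $\epsilon=\pi x^2\cot\theta$.
The position of a crossing is $x=|\nu|\sin\theta/\pi$, and $\sgn\nu$ gives
its direction. Other choices of $u$ therefore give the joint level
counting statistics at any number of fields along the parabola. The
density of crossings is
\begin{equation}\label{rho}
\varrho(\nu)=K_{12}(\nu,\nu)=\frac\nu\pi\int_{-\theta}^{\theta}d\vartheta\,
\Big\{\cos\vartheta\,[\Theta(\nu)-\Phi(2\nu)]\,e^{2\nu^2\sin^2\vartheta}
+\cos2\vartheta\;\Phi(2\nu\cos\vartheta)\Big\}.
\end{equation}
Thus $\varrho(X)-\varrho(-X)=X\sin2\theta/\pi$, and the mean net number of
crossings between the two fields is $\omega$, as it must be.

(ii) For $x_2\to x_1=x$, with $v=\omega/(x_2-x_1)$ fixed, only single
crossings matter. Equation~(\ref{rho}) then gives
\[
\langle|\partial_x\epsilon_i-v|\rangle
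=v[2\Phi(v)-1]+2(1-\mathcal A)\gamma(v)+2\mathcal A\,e^{b^2/2}\,r\,[1-\Phi(r)],
\]
where $b=2\pi x$, $r^2=b^2+v^2$ and
$\mathcal A=\int_0^1e^{b^2(t^2-1)/2}dt$. Half the second derivative in $v$
is exactly the velocity distribution found by supersymmetry in Eq.~(13b)
of Ref.~\cite{THSA}.

(iii) At weak fields
$\varrho(\pm X)\simeq X\sin\theta\,(1\pm\cos\theta)/\pi$. Hence
$p_0\simeq\frac12\omega_0^2(\omega^2+\omega_0^2)^{-3/2}$ on the scale
$\omega_0=\pi(x_2^2-x_1^2)$. This is the known GOE distribution of level
curvatures~\cite{curv}.

(iv) For $x_2\to x_1$ at fixed $\omega>0$ one has $\theta\to0$. After the
substitution $\vartheta=k\theta$, Eq.~(\ref{K}) reduces to the
Pandey--Mehta kernel.

(v) The unitary regime of Ref.~\cite{SS} corresponds to $x_{1,2}\to\infty$
at fixed $x_2-x_1$. In this limit $\mathcal A\to0$, and the velocities
become standard Gaussian. We have not reduced the full Pfaffian (\ref{Z})
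algebraically to the determinant of Ref.~\cite{SS}, and nothing below
relies on such a reduction.

As in Ref.~\cite{SS}, we keep track of a level by counting. Let
$\mathcal N(\epsilon,x)$ be the number of levels below $\epsilon$, measured
from its value at $\epsilon=x=0$, and set
$Q=\mathcal N(\epsilon+\omega,x_2)-\mathcal N(\epsilon,x_1)$. Then $|Q-q|$
is the number of indices $i$ for which exactly one of the conditions
$\epsilon_i(x_1)<\epsilon$ and $\epsilon_{i+q}(x_2)<\epsilon+\omega$ holds.
Integration over $\epsilon$ and stationarity give
$\Omega_q=\langle|Q-q|\rangle$. Equation~(\ref{Om}), with
$Z=\langle e^{i\phi Q}\rangle$, now follows from
$|k|=\int_0^{2\pi}\frac{d\phi}{2\pi}\frac{1-\cos k\phi}{1-\cos\phi}$.
Equations~(\ref{pc}) follow too, because the mean shift vanishes and the
$\omega$ integral is the mean square shift.

The variable $Q$ compares two different energies, but the drift in
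Eq.~(\ref{unfold}) can supply the difference. The line $E_i=E$ is the
parabola $\epsilon=\pi x^2\cot\theta_0$. If we choose $\theta_0=\theta$,
with $\theta$ as in Eq.~(\ref{theta}), then $Q$ is the change in the number
of eigenvalues below the {\em fixed} energy $E$ between $X_1$ and $X_2$.
We prove at the end of the letter that this choice does not affect the
limit process. We prove there also that $A/\sqrt N$ may be replaced by the
symplectic unit $J$. We make both choices, and take $N=2n$ with $n$ even.

Put $\alpha=-E=2\sqrt N\cos\theta$, $M=S+\alpha$ and $\sigma=-iJ$, so that
$H(X)-E=M-X\sigma$. Write $\det(M-X\sigma)=\prod_{j=1}^n(y_j-X^2)$. If
$y_j>0$, the eigenvalues $\pm\sqrt{y_j}$ of $\sigma M$ have complex
conjugate eigenvectors $v$, with opposite signs of $v^\dagger\sigma v$. Let
$\nu_j$ be the one with $v^\dagger\sigma v>0$. At $X=|\nu_j|$ a level
passes through $E$, downwards if $\nu_j>0$ and upwards otherwise.
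Consequently
\[
e^{i\phi Q}=\prod_{j:\,y_j>0}[1+u(\nu_j)] .
\]
Ensembles of Hamiltonian matrices $JM$ were solved for positive definite
$M$, with a different weight, in Ref.~\cite{LSZ}, and sampled numerically
for $\alpha=0$ in Ref.~\cite{beenakker}. Here we need indefinite $M$,
together with the signs of the $\nu_j$.

Suppose first that all the $y_j$ are positive. In a basis where
$\sigma=\diag(1,-1)$, the matrix $M$ has diagonal blocks $h,h^*$ and
off-diagonal blocks $D,D^*$, with $h$ Hermitian and $D$ symmetric. Since
$\sum\nu_j^2=\Tr h^2-\Tr DD^\dagger$, the Gaussian weight involves only
the $\nu_j$ and the eigenvalues $h_j$ of $h$:
\[
e^{-\Tr(M-\alpha)^2/4}\propto e^{-n\alpha^2/4}\prod_je^{\nu_j^2/2}g(h_j),
\qquad g(t)=\pi^{-1/2}e^{-(t-\alpha/2)^2}.
\]
The matrices with given $\nu$ form an orbit of $Sp(2n,\mathbb R)$. By
Weyl's integration formula
$dM\propto|\Delta(y)\prod_j\nu_j|\,d\nu\,d\beta_\nu$, where
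$\Delta(y)=\prod_{j<k}(y_k-y_j)$ and $\beta_\nu$ is the Liouville measure
of the orbit. The theorem of Duflo, Heckman and Vergne~\cite{DHV} gives
the image of $\beta_\nu$ under $M\mapsto h$. For a rapidly decreasing
symmetric function $\chi$ of the $h_j$ it states that
\begin{equation}\label{DHV}
\int\chi\,d\beta_\nu\propto\sgn\Delta(\nu)\int_{t_{jk}\ge0}
\prod_{j\le k}dt_{jk}\;(\Delta\chi)
\Big(\nu+\sum_{j\le k}t_{jk}\sgn(\nu_j+\nu_k)(e_j+e_k)\Big),
\end{equation}
where the $e_j$ are unit vectors and the constant is independent of $\nu$.

For $\chi=\prod g(h_j)$ we have $\Delta\chi\propto\Delta(-\partial)\chi$.
Represent the $j$th factor $g$ as a superposition of exponentials
$e^{-z_jh_j}$ along the line $\mathrm{Re}\,z_j=\nu_j$. Every $t_{jk}$
integral then converges, and gives $\sgn(\nu_j+\nu_k)/(z_j+z_k)$. The signs
cancel the modulus in Weyl's formula. As for the Bures
ensemble~\cite{FK}, we may use Schur's identity
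$\Delta(z)/\prod_{j<k}(z_j+z_k)=\Pf[(z_k-z_j)/(z_k+z_j)]$, bordered by ones
for an odd number of variables. The joint law becomes
\begin{equation}\label{law}
\mathrm{const}\times e^{-n\alpha^2/4}\,\Delta(y)\,\Pf[a(\nu_j,\nu_k)]
\prod_j\nu_je^{\nu_j^2/2}d\nu_j ,
\end{equation}
where
\begin{equation}\label{a}
a(\nu,\nu')=\int_0^{\sgn(\nu+\nu')\infty}\!dt\,
\big[G_\nu(\nu+t)g(\nu'+t)-g(\nu+t)G_{\nu'}(\nu'+t)\big],\qquad
G_\nu(t)=\int_t^{\sgn(\nu)\infty}\!g .
\end{equation}
For an odd number of roots the border is $G(\nu)\equiv G_\nu(\nu)$.

In general, $n'$ of the roots are negative or complex. Write them as
$y=-\lambda^2$ with $\mathrm{Re}\,\lambda>0$. An orthogonal symplectic
rotation, adapted to the invariant subspace of $JM$ belonging to the
$\lambda$'s, makes $JM$ block triangular with diagonal blocks $\Lambda$,
$JM_0$, $-\Lambda^T$. The Jacobian is
$\prod_{j\le k}(\lambda_j+\lambda_k)\prod_{j,l}(\lambda_j^2+\nu_l^2)$. The
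upper blocks integrate out, leaving
$e^{-n'\alpha^2/4}e^{-\Tr\Lambda\Lambda^T/2}$ times the Gaussian weight of
$M_0$, to which Eq.~(\ref{law}) applies. Thus $\Lambda$ has the real
Ginibre weight. Up to a constant depending on $n'$, its eigenvalue density
is $|\Delta(\lambda)|\prod e^{-\lambda_j^2/2}$, with a factor
$2\erfc(\sqrt2|\mathrm{Im}\,\lambda|)$ for each complex
pair~\cite{edelman}.

These factors combine into the full Vandermonde $\Delta(y)$. Hence
Eq.~(\ref{law}) persists, with a weight $e^{y/2}dy/2$ for each negative root
and an $\alpha$-independent weight for each complex pair. Negative roots
can be included in the Pfaffian by setting $a(y,y')=\sgn(y'-y)$ and
$a(y,\nu)=G(\nu)$, with border $1$: the new off-diagonal block has rank
one, so the enlarged Pfaffian factorizes.

The constant in front is the same for all $n'$. Indeed, a root near zero
is locally the determinant of an $sp(2,\mathbb R)$ block, a non-degenerate
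quadratic form in three variables, and so its density is continuous at
$y=0$. On the positive side the two signs of $\nu$ must be added. This
produces the entries $a(0^+,\nu)-a(0^-,\nu)=G(\nu)$ and $G(0^+)-G(0^-)=1$,
which are those assigned to a negative root.

We can now apply de Bruijn's formula, as for the real Ginibre
ensemble~\cite{BS}. For $f(\nu)=\nu e^{\nu^2/2}P(\nu^2)$ with $P$ a
polynomial, let $F(\nu)=\frac12\int_{-\infty}^{\nu^2}e^{y/2}P(y)dy$, so
that $F'=f$. With $f_j=\nu^{2j+1}e^{\nu^2/2}$, $0\le j<n$, define
\[
B_{jk}=\iint a(\nu,\nu')f_j(\nu)f_k(\nu')\,d\nu\,d\nu'
+F_j(0)\!\int\! Gf_k-F_k(0)\!\int\! Gf_j+B^0_{jk}.
\]
The term $B^0$ involves only non-positive roots and does not depend on
$\alpha$. Then $\langle\prod(1+u)\rangle=\Pf B[u]/\Pf B$, where $B[u]$ is
obtained by replacing $f$ by $(1+u)f$ in the integrals over $\nu$ and
$\nu'$. Expanding in $u$~\cite{BS} gives the series (\ref{Z}) with the
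kernel
\begin{equation}\label{KN}
K^{(N)}(\nu,\nu')=
\begin{pmatrix}
f(\nu)^TCf(\nu')&f(\nu)^TCq(\nu')\\
q(\nu)^TCf(\nu')&q(\nu)^TCq(\nu')-a(\nu,\nu')
\end{pmatrix}.
\end{equation}
Here $C=-B^{-1}$, $f$ and $q$ are column vectors, and
$q_j(\nu)=\int a(\nu,\nu')f_j(\nu')d\nu'-G(\nu)F_j(0)$.

To simplify $q$, integrate by parts in $\nu'$. The function $a$ jumps by
$-G(\nu)$ at $\nu'=0$ and by $2[\Theta(\nu)-\Phi(2\nu)]$ at $\nu'=-\nu$.
Elsewhere
$\partial_{\nu'}a=-G(\nu)g(\nu')
+2\gamma(\nu-\nu')[\Theta(\nu+\nu')-\Phi(\nu+\nu'-\alpha)]$.
Therefore $q_j=G\,\ell(f_j)-R[f_j]$, where
\begin{align}
\ell(f)&=F(0)+\int Gf=\int gF,\nonumber\\
R[f](\nu)&=2[\Theta(\nu)-\Phi(2\nu)]F(\nu)
+2\int d\nu'\,F(\nu')\gamma(\nu-\nu')
[\Theta(\nu+\nu')-\Phi(\nu+\nu'-\alpha)].\label{R}
\end{align}

The inversion of $B$ can be avoided by differentiating with respect to
$\alpha$, which we denote by a dot. Since $\alpha$ enters Eq.~(\ref{a}) as
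a translation, $\dot a=G(\nu)\dot G(\nu')-\dot G(\nu)G(\nu')$. Writing
$\ell$ for the vector $\ell(f_j)$, we obtain
\[
\dot B=\ell\dot\ell^T-\dot\ell\ell^T,\qquad
\dot q=G\dot\ell-\dot G\ell,\qquad \dot C=C\dot BC .
\]
Introduce the two-component functions $\xi=(f^TC\ell,\;G+q^TC\ell)^T$ and
$\tilde\xi=(f^TC\dot\ell,\;\dot G+q^TC\dot\ell)^T$. Substitution in
Eq.~(\ref{KN}) gives
$\dot K^{(N)}=\tilde\xi(\nu)\xi(\nu')^T-\xi(\nu)\tilde\xi(\nu')^T$. Since
$\dot\xi=\tilde\xi+(\dot\ell^TC\ell)\,\xi$, we may replace $\tilde\xi$ here
by $\dot\xi$.

Normalization of the law (\ref{law}) implies $\Pf B\propto e^{n\alpha^2/4}$.
The case $n=2$ shows that each $B_{jk}$ is $e^{\alpha^2/2}$ times a
polynomial in $\alpha$. So $C$ is $e^{-\alpha^2/2}$ times a polynomial,
while $\ell$ is $e^{\alpha^2/4}$ times a polynomial, $\ell^TC\ell=0$, and
$R[f_j]$ grows at most exponentially. As $\alpha\to+\infty$, therefore,
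$\xi\to(0,\Theta(\nu))^T$ and $K^{(N)}\to-\diag(0,a_\infty)$, where
$a_\infty$ is the limit of Eq.~(\ref{a}). Thus, exactly,
\begin{equation}\label{Kint}
K^{(N)}(\nu,\nu')=-\diag(0,a_\infty)-\int_\alpha^\infty
\big[\dot\xi(\nu)\xi(\nu')^T-\xi(\nu)\dot\xi(\nu')^T\big].
\end{equation}

Both components of $\xi$ can be found in closed form. Apart from a constant
and the factor $\nu e^{\nu^2/2}$, $\xi_1$ is the Pfaffian of $B$ bordered by
$\ell$ and by the vector $(\nu^{2j})$. By de Bruijn's formula this is
proportional to the mean of $\det(M-\nu\sigma)$ in dimension $2m$, where
$m=n-1$. For the GOE, Wick's theorem allows $S$ in a mean determinant to be
replaced by $i\zeta$, with $\zeta$ a standard normal scalar. Hence $\xi_1$
is proportional to
\[
f^{(m)}(\nu)=\frac{\nu\,e^{\nu^2/2-\alpha^2/4}}{\sqrt2\,2^m m!}
\big\langle[(\alpha+i\zeta)^2-\nu^2]^m\big\rangle_\zeta .
\]
The corresponding primitives have the generating function
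\begin{equation}\label{gen}
\sum_{m\ge0}z^mF^{(m)}(\nu)=\frac{1}{(1-z)\sqrt{2(1+z)}}
\exp\Big[(1-z)\Big(\frac{\nu^2}2-\frac{\alpha^2}{4(1+z)}\Big)\Big].
\end{equation}
Integrating against $g$ and $\dot g$ gives
$\sum z^m\ell(f^{(m)})=(1-z^2)^{-1}$ and
$\sum z^m\dot\ell(f^{(m)})=\frac\alpha2(1+z)^{-2}$. For odd $m$, then,
$\ell(f^{(m)})=0$ and $\dot\ell(f^{(m)})=-n\alpha/2$. On the other hand,
$\dot\ell(\xi_1)=\dot\ell^TC\ell=-\partial_\alpha\ln\Pf B=-n\alpha/2$. We
conclude that $\xi_1=f^{(m)}$ and $\xi_2=G-R[f^{(m)}]$.

We next expand in the Hermite functions
$\psi_l(\alpha)=(l!\sqrt{2\pi})^{-1/2}\mathrm{He}_l(\alpha)e^{-\alpha^2/4}$.
The transform
$\mathcal BY(s)=\int Y(\alpha)\,e^{s\alpha-s^2/2-\alpha^2/4}\,d\alpha/\sqrt{2\pi}$
maps $(l!\sqrt{2\pi})^{1/2}\psi_l$ to $s^l$, and $\partial_\alpha$ to
$\frac12(\partial_s-s)$. Applied to Eq.~(\ref{gen}), it amounts to a factor
$e^{zs^2/2}$ and an average over a normal $\alpha$ with mean $s(1+z)$ and
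variance $1+z$. For $0<z<1$, split the bracket in the integral (\ref{R}) as
$(1-\Phi)-\Theta(-\nu-\nu')$. The contribution of the first part vanishes
as $s\to-\infty$, and its $s$ derivative is a Gaussian integral, equal to
$2\gamma(\nu)e^{s\nu-zs^2/2}$. This gives
\[
\sum_mz^m\,\mathcal BR[f^{(m)}]=\frac{\sqrt2\,e^{zs^2/2}}{1-z}
\Big\{[\Theta(\nu)-\Phi(2\nu)]e^{(1-z)\nu^2/2}
+\gamma(\nu)\int_{-\nu}^se^{t\nu-zt^2/2}dt\Big\}.
\]
Using also $\mathcal B\dot G=\gamma(\nu)e^{s\nu}/\sqrt2$, we obtain
\begin{subequations}\label{barg}
\begin{align}
\mathcal B\xi_1&=\frac{\nu e^{\nu^2/2}(s^2-\nu^2)^m}{\sqrt2\,2^mm!},\\
\mathcal B\dot\xi_2&=\frac{s}{\sqrt2\,2^mm!}
\Big\{[\Theta(\nu)-\Phi(2\nu)]e^{\nu^2/2}(s^2-\nu^2)^m
+\gamma(\nu)\int_{-\nu}^se^{t\nu}(s^2-t^2)^mdt\Big\}.
\end{align}
\end{subequations}

Write $\xi_1=N^{-1/4}\sum_lU^{(l)}\psi_{2m+l}$ and
$\dot\xi_2=N^{1/4}\sum_lW^{(l)}\psi_{2m+l}$. The coefficients follow from
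Eqs.~(\ref{barg}) by the binomial theorem and, for the range $0<t<s$, by the
beta integral. By Stirling's formula they converge as $N\to\infty$, and for
bounded $\nu$ they are bounded by $\mathrm{const}^{|l|+1}/\sqrt{|l|!}$
uniformly in $N$. In the limiting sums $\sum U^{(l)}e^{il\vartheta}$ and
$\sum W^{(l)}e^{il\vartheta}$, the factor $(1-t^2/s^2)^m$ becomes
$\exp(-t^2e^{-2i\vartheta}/2)$ for bounded $t$. The range $0<t<s$
contributes $e^{2i\vartheta}\gamma(\nu)\int_0^\infty
e^{\nu te^{i\vartheta}-t^2/2}dt$, and the range $-\nu<t<0$ extends this
integral down to $-\nu e^{-i\vartheta}$. The two sums are therefore the
functions $U_\nu(\vartheta)$ and $W_\nu(\vartheta)$ of Eqs.~(\ref{UW}). Terms
with $|l|>N^{1/10}$ are smaller than any power of $N$ and will be dropped.

To take the limit in Eq.~(\ref{Kint}), let
$\mathcal IY(\alpha)=\int_\alpha^\infty Y$. We use the standard
Plancherel--Rotach bounds~\cite{DG}: for $l/N\to1$ and $\alpha$ in the bulk,
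$\psi_l(\alpha)$, $N^{-1/2}\dot\psi_l(\alpha)$ and $\sup|\mathcal I\psi_l|$
are $O(N^{-1/4})$. Also, near the index $N$, multiplication by
$\alpha/\sqrt N$ and the operator $\partial_\alpha/\sqrt N$ converge to the
Toeplitz matrices with symbols $2\cos\vartheta$ and $-i\sin\vartheta$. As in
Ref.~\cite{BO}, it follows that, for bounded continuous $\chi$,
\begin{equation}\label{weyl}
\int_\alpha^\infty\chi(t/\sqrt N)\,\psi_{2m+l}(t)\psi_{2m+l'}(t)\,dt\to
\int_{-\theta}^\theta\frac{d\vartheta}{2\pi}\,
\chi(2\cos\vartheta)\,e^{i(l-l')\vartheta}.
\end{equation}
This gives the entry $K_{11}$ of Eq.~(\ref{K}) at once. Integration by parts
gives $K^{(N)}_{12}=\xi_1(\nu)\xi_2(\nu')
+2\int_\alpha^\infty\xi_1(\nu)\dot\xi_2(\nu')$. The first term is
$O(N^{-1/2})$, and the second tends to $K_{12}$.

For the last entry, define
$T(Y_1,Y_2)=\int_\alpha^\infty(Y_1\mathcal IY_2-Y_2\mathcal IY_1)$. Since
$\xi_2=\Theta(\nu)-\mathcal I\dot\xi_2$,
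\begin{equation}\label{K22}
K^{(N)}_{22}=-a_\infty+\Theta(\nu)\mathcal I\dot\xi_2(\nu')
-\Theta(\nu')\mathcal I\dot\xi_2(\nu)+T\big(\dot\xi_2(\nu),\dot\xi_2(\nu')\big).
\end{equation}
With $\mu=\sqrt{l+1/2}$ and $\kappa=(\mu+\alpha/2)^{-1}$, the raising
relation and the differential equation for $\psi_l$ give
\[
\sqrt{l+1}\,\psi_{l+1}=\mu\psi_l-\partial_\alpha(\psi_l-\kappa\dot\psi_l)
-\dot\kappa\dot\psi_l .
\]
By the Cauchy--Schwarz inequality, $\psi_{l+1}-\psi_l$ thus equals
$-(l+1)^{-1/2}\partial_\alpha(\psi_l-\kappa\dot\psi_l)$ up to an error of norm
$O(N^{-3/4})$ in $L^1(\alpha,\infty)$. This has two consequences. First,
$\mathcal I\psi_{l+1}-\mathcal I\psi_l=O(N^{-3/4})$. So
$\mathcal I\dot\xi_2(\nu)$ is, up to $o(1)$, a bounded $\nu$-independent
multiple of $W_\nu(0)=\Theta(\nu)$, and the two middle terms of
Eq.~(\ref{K22}) cancel in the limit. Second,
\[
T(\psi_{l'},\psi_{l+1})-T(\psi_{l'},\psi_l)
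=\frac2{\sqrt{l+1}}\int_\alpha^\infty\psi_{l'}(\psi_l-\kappa\dot\psi_l)+O(N^{-1}).
\]
Start from $T(\psi_l,\psi_l)=0$, and use Eq.~(\ref{weyl}) with
$1-i\tan(\vartheta/2)=i(e^{-i\vartheta}-1)/\sin\vartheta$. One finds that
$\sqrt N\,T(\psi_{2m+l},\psi_{2m+l'})$ is $O(|l-l'|)$ and tends to
$-\int_{-\theta}^\theta\frac{d\vartheta}\pi
\sin[(l-l')\vartheta]/\sin\vartheta$. This gives $K_{22}$. The kernels
converge boundedly on the support of $u$, so by Hadamard's inequality the
series (\ref{Z}) converges as well.

It remains to prove that the limit process exists, and is the same for all
$\theta_0$ and for both choices of $A$. We do so by eliminating distant
levels shell by shell. In the eigenbasis of $S$, $\mathcal N(\epsilon,x)$
counts the negative eigenvalues of
\[
P=d+ixA+\pi x^2\cot\theta_0-\epsilon,\qquad d=\diag(\epsilon_j(0)),
\]
relative to those of $d$. We keep $\epsilon$ and $x$ in a bounded set. Two
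facts about $d$ are needed. It converges locally to the GOE sine process,
whatever $\theta_0$~\cite{VV}. Further, the number of $d_j$ in any interval
of length $t$ deviates from its semicircle value by $O(\ln(2+t))$ in mean
square~\cite{NV}.

The rotated matrix $A$ is independent of $d$, and its law is orthogonally
invariant. For both choices, a block of fixed size tends to one with
independent standard normal entries above the diagonal, and fourth moments
are bounded. For distinct indices, $\langle A_{jk}^2\rangle$ and
$\langle A_{jk}^2A_{jl}^2\rangle$ equal $1+O(1/N)$, while
$\langle A_{jk}A_{kl}A_{lp}A_{pj}\rangle=O(1/N)$. For the rotated
$\sqrt NJ$ these relations follow from $A^2=-N$.

Take $L$ large, and set $L_k=L^{2^k}$, $V_k=\{j:|d_j|\le L_k\}$ and
$\Sigma_k=V_{k+1}\setminus V_k$. Let $w=\diag(\max(1,|d_j|)^{-1/2})$ and
\[
\delta_k=\pi\cot\theta_0-\sum_{j\notin V_k}d_j^{-1}.
\]
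The principal value of $\sum_jd_j^{-1}$ over the semicircle is
$\pi\cot\theta_0$. Summation by parts therefore shows that $\delta_k$ is
$O(\min(1,L_k/N))$ plus a term of root mean square $O(L_k^{-1}\ln L_k)$. The
means of $\sum_{V_{k+1}}w_j^2$ and $\sum_{\Sigma_k}d_j^{-2}$ are $O(\ln L_k)$
and $O(1/L_k)$. With probability tending to one, $\Sigma_k$ is empty unless
$L_k=O(N)$.

Outside an event of probability $O(L^{-c})+o(1)$, with some $c>0$, the
$\delta_k$ are bounded and, for all $k$,
\begin{gather}
\|(wAw)_{V_{k+1}}\|\le L_k^{1/100},\qquad
\|(wAw)_{\Sigma_k}\|\le L_k^{-1/5},\nonumber\\
\big\|w\big(A_{V_k\Sigma_k}d^{-1}A_{V_k\Sigma_k}^T
-\delta_{k+1}+\delta_k\big)w\big\|\le L_k^{-1/5}.\label{good}
\end{gather}
To see this, apply Markov's inequality to the squared Hilbert--Schmidt norms
of the first and third matrices, and to the trace of the fourth power of the
second. Given $d$, the first mean is $O(s_1^2)$ and the other two are
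$O(s_1^2s_2+s_1^4/N)$, where $s_1=\sum_{V_{k+1}}w_j^2$ and
$s_2=\sum_{\Sigma_k}d_j^{-2}$.

We claim that, on this event, the Schur complement of $P$ on $V_k$ is
\begin{equation}\label{schur}
P_k=(d+ixA+x^2\delta_k-\epsilon)_{V_k}+\mathcal E_k,\qquad
\|w\mathcal E_kw\|\le L_k^{-1/6}.
\end{equation}
This is trivial when $V_k$ contains all indices. If it holds for $k+1$, the
$\Sigma_k$ block of $wP_{k+1}w$ is $\sgn d+O(L_k^{-1/5})$, and so has as many
negative eigenvalues as the same block of $d$. The off-diagonal block is
$ix\,wAw+O(L_k^{-1/3})$. By Eq.~(\ref{good}), eliminating $\Sigma_k$ replaces
$\delta_{k+1}$ by $\delta_k$ with a weighted error $O(L_k^{1/50-1/5})$. This
proves Eq.~(\ref{schur}). The same bounds show that the elimination step has
Lipschitz constant $O(L_k^{1/50})$ in the weighted norm. Since inertia is
additive under Schur complements, $\mathcal N$ can be read off from $P_0$.

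Now fix a large $k_0$, and compare $P_{k_0}$ with the truncated matrix
$(d+ixA-\epsilon)_{V_{k_0}}$, whose counting function we call
$\mathcal N^{(k_0)}$. For large $N$, with high probability, their weighted
distance is at most $2L_{k_0}^{-1/6}$, and the induction applies to both.
Their Schur complements on $V_0$ then differ in operator norm by at most
$\eta=L\,\mathrm{const}^{k_0}L_{k_0}^{1/50-1/6}$, which tends to zero as
$k_0\to\infty$. A Schur complement decreases at least at unit rate with
$\epsilon$. Hence
\[
\mathcal N^{(k_0)}(\epsilon-\eta,x)\le\mathcal N(\epsilon,x)
\le\mathcal N^{(k_0)}(\epsilon+\eta,x).
\]
As $N\to\infty$ the truncated matrix has a limit which depends neither on
$\theta_0$ nor on the choice of $A$. Letting $k_0$ and then $L$ tend to
infinity, we obtain the same statement for the labelled levels.

Shifting $E$ by $O(1/\rho)$ does not change this limit, which is therefore
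stationary. In particular, $\mathcal N(\epsilon,x)-\mathcal N(\epsilon,0)$ is
finite and stationary, so the levels have unit density at every $x$. Almost
surely no level lies at a prescribed energy, so $Q$ converges in law. This
completes the derivation of Eqs.~(\ref{Om})--(\ref{UW}).

We note in closing that Eq.~(\ref{DHV}) has a counterpart for the group
$SO^*(2n)$. This suggests that the symplectic--unitary crossover can be
treated in the same way, although we have not carried out the calculation.
If a perturbation preserving time reversal is applied together with the
field, the reduction to a single matrix $JM$ is lost, and the method in its
present form does not apply.

\end{document}
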